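\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\seq}{\subseteq}
\newcommand{\stm}{\setminus}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\arccosh}{arccosh}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title[Small doubling in prime-order groups]%
  {Small doubling in prime-order groups: \\ beyond $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=16pt

\begin{abstract}
Let $p$ be a prime, and let $A\seq\F_p$ satisfy $|A|<0.0045p$. Strengthening
two theorems of Lev and Shkredov, we prove that $A$ is Freiman isomorphic to a
set of integers if (i) $|A-A|\le3.13|A|-7$, or (ii) $|A+A|\le3.04|A|-7$. Both
coefficients can be raised to $10/3$ when $|A|<p/6000$. It follows that $A$
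lies in a short arithmetic progression or in a small two-dimensional convex
progression.

The new ingredients are a Fourier bias estimate based on Chebyshev polynomials
and a Castelnuovo-type bound for planar sets.
\end{abstract}

\maketitle

\section{Introduction. Summary of Results}

For subsets $A$ and $B$ of an abelian group, write
  $$ A\pm B=\{a\pm b\colon a\in A,\ b\in B\}. $$
Throughout, the sign $\pm$ is fixed within any given statement or proof. We
denote by $\F_p$ the group of prime order $p$.

By the Cauchy--Davenport theorem, non-empty sets $A,B\seq\F_p$ with
$A+B\ne\F_p$ satisfy $|A+B|\ge|A|+|B|-1$. The first description of the sets
whose sumset exceeds this bound by a constant factor was given by Freiman.

\begin{theorem}[Freiman~\cite{f}]\label{t:f}
A set $A\seq\F_p$ with $|A|<p/35$ and $|A+A|<2.4|A|-3$ can be covered by an
arithmetic progression of at most $|A+A|-|A|+1$ terms.
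\end{theorem}

R{\o}dseth~\cite{r} replaced $p/35$ with $p/10.7$. Candela, Serra, and
Spiegel~\cite{css} reached the coefficient $2.48$ for $|A|<10^{-10}p$. Our
starting point is the following result.

\begin{theorem}[Lev--Shkredov~\cite{ls}]\label{t:ls}
Let $A\seq\F_p$ and $|A|<0.0045p$. If $|A-A|<2.6|A|-3$, then $A$ can be covered
by an arithmetic progression of at most $|A-A|-|A|+1$ terms. If $|A|>100$ and
$|A+A|<2.59|A|-3$, then $A$ can be covered by one of at most $|A+A|-|A|+1$
terms.
\end{theorem}

Later, Lev and Serra~\cite{lse} obtained the coefficient $2.7652$ for sums,
assuming $|A|<1.25\cdot10^{-6}p$. Results for denser sets, with smaller
coefficients, are proved and surveyed in~\cite{g}.

Call $A\seq\F_p$ \emph{rectifiable} if there is a set $A'\seq\Z$ such that
reduction modulo $p$ maps $A'$ bijectively onto $A$, and $A'+A'$ bijectively
onto $A+A$. It then also maps $A'-A'$ bijectively onto $A-A$. For sparse sets
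with $|A\pm A|\le3|A|-4$, the conclusion of Theorem~\ref{t:ls} is equivalent to
rectifiability. For larger sumsets that conclusion fails, as a union of two
distant intervals shows, but rectifiability still makes sense. Green and
Ruzsa~\cite{gr}, following~\cite{blr}, established it for any doubling
coefficient $K$ at densities up to $(32K)^{-12K^2}$. This is less than
$10^{-200}$ when $K\ge3$.

Here we pass the coefficient $3$ while keeping the density of
Theorem~\ref{t:ls}.

\begin{theorem}\label{t:diff}
Let $p$ be a prime, and let $(\alpha,K)$ be one of the pairs
  $$ (0.0045,\ 3.13),\qquad (1/3000,\ 10/3),\qquad (10^{-9},\ 7/2). $$
Every set $A\seq\F_p$ with $|A|<\alpha p$ and $|A-A|\le K|A|-7$ is
rectifiable.
\end{theorem}

\begin{theorem}\label{t:sum}
Let $p$ be a prime, and let $(\alpha,K)$ be one of the pairs
  $$ (0.0045,\ 3.04),\qquad (1/6000,\ 10/3),\qquad (10^{-9},\ 7/2). $$
Every set $A\seq\F_p$ with $|A|<\alpha p$ and $|A+A|\le K|A|-7$ is
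rectifiable.
\end{theorem}

In these ranges, inverse theorems for the integers carry over to $\F_p$; an
example is Jin's theorem~\cite{j} on sets with doubling $3+\varepsilon$. We
also obtain the following explicit description.

\begin{corollary}\label{c:structure}
Let $A$ satisfy the assumptions of Theorem~\ref{t:diff} or
Theorem~\ref{t:sum}, and let $\pm$ be the corresponding sign.
\begin{itemize}
\item[(i)] If $|A\pm A|\le3|A|-4$, then $A$ lies in an arithmetic progression
  of at most $|A\pm A|-|A|+1$ terms.
\item[(ii)] If $|A\pm A|\le\frac{10}3|A|-7$, then either $A$ lies in an
  arithmetic progression of at most $50|A|$ terms, or there are a convex
  lattice polygon $P$ and an affine map $\pi\colon\Z^2\to\F_p$ such that
    $$ A\seq\pi(P\cap\Z^2)\quad\text{and}\quad
                                   |P\cap\Z^2|\le|A\pm A|-2|A|+3. $$
\end{itemize}
\end{corollary}

The last bound is attained by two distant intervals of equal length. Our
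densities, on the other hand, are surely not optimal. For sums with $K=10/3$
one would expect the threshold to be $3/16$, and we do not prove this. No
larger value is possible: if $p=4x-1$ is large and $k=\lceil3x/4\rceil+3$,
then the set $[0,k-3]\cup\{x,2x\}$ has $x+2k-3$ sums and is not rectifiable.

As in~\cite{css,lse}, we lift a large part of $A$ to the integers and reduce it
modulo its diameter. Those papers then invoke a structure theorem for cyclic
groups. Instead, we lift a second time, into $\Z^2$, where a sharp bound is
available up to doubling $4$. Each lift discards part of the set, and we can
afford two of them because the Fourier bias we find is much larger than that
in~\cite{ls}. In the appendix, the same bias estimate is used to improve the
result of~\cite{ls} on arbitrary finite abelian groups.

\section{Notation and the Toolbox}

For integers $u\le v$, the symbol $[u,v]$ stands for the set
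$\{u,u+1,\dotsc,v\}$ and for its image in $\F_p$. By $hA$ we mean the $h$-fold
sumset of $A$, with $0A=\{0\}$; for a convex polygon this is the dilate by $h$.
A map $\varphi$ is a \emph{Freiman homomorphism} if $a_1+a_2=a_3+a_4$ implies
$\varphi(a_1)+\varphi(a_2)=\varphi(a_3)+\varphi(a_4)$. It is a \emph{Freiman
isomorphism} if it is bijective and its inverse has the same property.

For a function $f$ on a finite abelian group $G$ and a character $\chi$, let
$\widehat f(\chi)=\sum_{x\in G}f(x)\chi(x)$. The \emph{bias} of a probability
measure $\mu$ on $G$ is the maximum of $|\widehat\mu(\chi)|$ over the
nonprincipal characters.

We denote by $T_n$ the Chebyshev polynomial of degree $n$, so that
$T_n(\cos t)=\cos nt$ and $T_n(\cosh t)=\cosh nt$. Put
  $$ R(x,y):=\frac{y(1-x)}{x(1-y)},\qquad 0<x\le y<1. $$
This quantity increases with $y$, and it does not decrease when $x$ and $y$ are
multiplied by a common factor greater than $1$. Finally, let $\nu:=1$ when we
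deal with differences, and $\nu:=2$ when we deal with sums.

We use the following two known results.

\begin{theorem}[Freiman~\cite{f1}; see also~\cite{lsm}]\label{t:3n-4}
A finite set $A\seq\Z$ with $|A\pm A|\le3|A|-4$ lies in an arithmetic
progression of at most $|A\pm A|-|A|+1$ terms.
\end{theorem}

\begin{lemma}[Petridis~\cite{p}]\label{l:pet}
Let $A$ and $B$ be finite non-empty subsets of an abelian group with
$|A+B|\le K|A|$. There is a non-empty set $X\seq A$ such that
$|X+Z+B|\le K|X+Z|$ for every finite set $Z$.
\end{lemma}

We also note that if $|A\pm A|\le K|A|$, then
\begin{equation}\label{e:XX}
  |X-X|\le K^\nu|A|\qquad\text{for all }X\seq A.
\end{equation}
This is trivial for differences. For sums it follows from Ruzsa's triangle
inequality $|A||X-X|\le|X+A|^2$.

Next comes a weighted form of Freiman's half-circle lemma.

\begin{lemma}\label{l:half}
If the barycenter of a probability measure on the unit circle has absolute
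value at least $\eta$, then some half-open half-circle has measure at least
$(1+\eta)/2$.
\end{lemma}

\begin{proof}
Rotate the circle to make the barycenter real and non-negative. Choose the
argument $t$ of the midpoint of a half-circle at random, with density
$\frac12\cos t$ on $|t|\le\pi/2$. The point $e^{i\theta}$ is then covered with
probability $(1+\cos\theta)/2$, and it remains to integrate.
\end{proof}

Green and Ruzsa~\cite{gr} derive Fourier bias from the slow growth of iterated
sumsets. We do this more efficiently by borrowing the Chebyshev polynomial
argument used to bound diameters of graphs, as in~\cite{cfm}.

\begin{lemma}\label{l:cheb}
Let $A$ and $U$ be non-empty subsets of a finite abelian group $G$, let
$n\ge1$ and $\eta>0$, and suppose that the set
$V:=U+\lceil n/2\rceil A-\lfloor n/2\rfloor A$ is not the whole group. If
  $$ T_n(1/\eta)^2>R(|U|/|G|,\,|V|/|G|), $$
then every probability measure $\mu$ on $A$ has bias greater than $\eta$.
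\end{lemma}

\begin{proof}
Suppose that the bias is at most $\eta$. Write $T_n(x)=x^eQ(x^2)$ with
$e\in\{0,1\}$ and $\deg Q=\lfloor n/2\rfloor$, and define a function $g$ by
  $$ \widehat g=\widehat{1_U}\cdot(\widehat\mu/\eta)^e\,
                                         Q(|\widehat\mu|^2/\eta^2). $$
Then $g$ is a linear combination of convolutions supported on the sets
$U+eA+j(A-A)$ with $0\le j\le\lfloor n/2\rfloor$. All these sets lie in $V$.

Let $\tau:=T_n(1/\eta)$. We have $\sum_xg(x)=\tau|U|$, and
$|\widehat g(\chi)|\le|\widehat{1_U}(\chi)|$ for every nonprincipal $\chi$. By
the Cauchy--Schwarz inequality and Parseval's identity,
  $$ \tau^2|U|^2\le|V|\sum_x|g(x)|^2
        \le\frac{|V|}{|G|}\big(\tau^2|U|^2+|U|(|G|-|U|)\big). $$
This rearranges to $\tau^2\le R(|U|/|G|,|V|/|G|)$, a contradiction.
\end{proof}

\begin{corollary}\label{c:bias}
Let $A$ be a non-empty subset of a finite abelian group $G$, and write
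$|A\pm A|=K_0|A|$. Let $n\ge1$ and $\eta>0$, and suppose that $K_0\le\kappa$,
$K_0^\nu|A|\le\beta|G|$, and $\kappa^n\beta<1$. If
  $$ T_n(1/\eta)^2>R(\beta,\kappa^n\beta), $$
then every probability measure on $A$ has bias greater than $\eta$.
\end{corollary}

\begin{proof}
Take $X$ from Lemma~\ref{l:pet} with $B=\pm A$, and let $U:=X-X$. For any $Z$,
both $U+Z$ and its negative have the form $X+Z'$. Hence adding $A$ to $U+Z$, or
subtracting it, multiplies the size by at most $\kappa$. Thus
$|V|\le\kappa^n|U|$ in Lemma~\ref{l:cheb}, while $|U|\le\beta|G|$
by~\eqref{e:XX}.
\end{proof}

Our last tool is Castelnuovo's classical dimension count
(see~\cite[Chapter~III]{acgh}), applied to a toric surface.

\begin{lemma}\label{l:plane}
Let $Y\seq\Z^2$ be an $m$-element set such that $Y-Y$ generates $\Z^2$. If
$|Y\pm Y|\le4m-7$, then
  $$ m-2\le2\area(\conv Y)\le|Y\pm Y|-2m+1. $$
\end{lemma}

\begin{proof}
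The assumptions force $m\ge4$. Let $d:=2\area(\conv Y)$; then $d\ge m-2$ by
Pick's formula. In the ring of complex Laurent polynomials in two variables,
let $\mathcal U$, $\mathcal V$, and $\mathcal W$ be spanned by the monomials
with exponents in $Y$, $\pm Y$, and $Y\pm Y$, respectively.

The monomials in $\mathcal U$ embed the torus $(\C^*)^2$ into
$\mathbb P^{m-1}$. The closure of the image is an irreducible nondegenerate
surface, and its degree is $d$ by Kushnirenko's theorem~\cite{k}. By Bertini's
theorem, a general hyperplane section is an irreducible nondegenerate curve in
$\mathbb P^{m-2}$. The general position theorem~\cite[Chapter~III, \S1]{acgh}
says that a general hyperplane meets such a curve in $d$ distinct points, any
$m-2$ of which are linearly independent. Consequently, for general
$f,g\in\mathcal U$, the set $\Gamma$ of their common zeros in the torus has $d$
elements, and any $m-2$ of them impose independent conditions on $\mathcal U$.

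For general $f$ and $g$, some $(m-2)$-element subset $\Gamma_1\seq\Gamma$ also
imposes independent conditions on $\mathcal V$. Indeed, by what has just been
said, the rational map sending an $(m-2)$-tuple of points of the torus to the
pencil of elements of $\mathcal U$ vanishing on it is dominant. The tuples
imposing independent conditions on $\mathcal V$ form a dense open set, so its
image contains a general pencil.

Choose $\Gamma_2\seq\Gamma\stm\Gamma_1$ of size $\min\{d-m+2,\,m-3\}$. Some
$h\in\mathcal U$ vanishes on $\Gamma_2$ and at no point of $\Gamma_1$. The
elements of $h\mathcal V\seq\mathcal W$ vanish on $\Gamma_2$ and take arbitrary
values on $\Gamma_1$. The products of $\mathcal U$ with a fixed monomial of
$\mathcal V$ take arbitrary values on $\Gamma_2$. Therefore
\begin{equation}\label{e:lower}
  \dim\mathcal W|_\Gamma\ge|\Gamma_1|+|\Gamma_2|=\min\{d,\,2m-5\}.
\end{equation}

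On the other hand, $f\mathcal V+g\mathcal V$ vanishes on $\Gamma$. Since
$\Gamma$ is finite, $f$ and $g$ are coprime. Hence, if $fv=gv'\ne0$ with
$v,v'\in\mathcal V$, then $v=gw$ for a Laurent polynomial $w$. The Newton
polygon of $g$ is $\conv Y$, and that of $v$ lies in $\pm\conv Y$. Comparing
widths, we see that $w$ is a multiple of a monomial, and that this monomial is
uniquely determined. Thus $\dim(f\mathcal V+g\mathcal V)\ge2m-1$, and
  $$ \dim\mathcal W|_\Gamma\le|Y\pm Y|-2m+1\le2m-6. $$
Together with~\eqref{e:lower}, this gives $d\le|Y\pm Y|-2m+1$.
\end{proof}

\section{Proofs of Theorems~\ref{t:diff} and~\ref{t:sum}}

In a group of prime order, the growth rate $K$ behind Corollary~\ref{c:bias}
can essentially be lowered to $K-1$. We show this by an affine variant of
Petridis's argument.

\begin{lemma}\label{l:pr}
Let $A\seq\F_p$ satisfy $|A|<\alpha p$ and $|A\pm A|\le K|A|-7$, where
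$2<K<4$. Given $n\ge1$, $\eta>0$, and $L\ge K^\nu$, put
  $$ v(u):=(K-1)^nu+\sum_{s=1}^ns(K-1)^{n-s}. $$
If $\alpha v(L)<1$ and
\begin{equation}\label{e:first}
  T_n(1/\eta)^2>\max_{u\in\{L/2,\,L\}}R(\alpha u,\alpha v(u)),
\end{equation}
then the uniform measure on $A$ has bias greater than $\eta$.
\end{lemma}

\begin{proof}
Write $k:=|A|$ and $B:=\pm A$. Then $k\ge2$ and $|A+B|<Lk<p$. Among the subsets
$X\seq A$ with $|X|\ge2$, choose one minimizing
  $$ \rho:=\frac{|X+B|-k}{|X|-1}. $$
Comparison with $A$ gives $\rho\le K-1$. Every non-empty $X'\seq X$, a
singleton included, satisfies $|X'+B|\ge k+\rho(|X'|-1)$. Hence
\begin{equation}\label{e:rate}
  |X+B|-|X'+B|\le\rho\,(|X|-|X'|).
\end{equation}

Join two elements of $\F_p$ by an edge if their difference is in $X-X$. Call a
set \emph{linked} if it induces a connected graph. We claim that
\begin{equation}\label{e:growth}
  |X+Z+B|\le\rho|X+Z|+ck
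\end{equation}
whenever $Z$ is a union of $c$ linked sets.

Distinct components of $Z$ have disjoint sums with $X$, so it suffices to treat
$c=1$. List the elements of $Z$ so that each of them but the first is adjacent
to an earlier one, and insert them in this order. The first element contributes
$|X+B|\le\rho|X|+k$. When $z$ is added to a non-empty initial segment $Z'$, the
set $X':=\{x\in X\colon x+z\in X+Z'\}$ is non-empty, and $X'+z+B\seq X+Z'+B$.
So $|X+Z'|$ grows by $|X|-|X'|$, while $|X+Z'+B|$ grows by at most
$|X+B|-|X'+B|$. Now~\eqref{e:growth} follows from~\eqref{e:rate}.

If $B$ has $c$ components, then the Cauchy--Davenport theorem, applied to each
of them, gives $|X+B|\ge k+c(|X|-1)$. Thus $c\le\rho<3$, and we can write
$A=A_1\cup A_2$ with non-empty linked sets $A_1$ and $A_2$, possibly equal. Fix
$a_1\in A_1$ and $a_2\in A_2$. Sums and negatives of linked sets are linked.
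Therefore $iA-jA$ is the union of the linked sets
  $$ i_1A_1+i_2A_2-j_1A_1-j_2A_2,\qquad i_1+i_2=i,\quad j_1+j_2=j. $$
Those sharing the value of $i_1-j_1$ have the point
$(i_1-j_1)a_1+(i_2-j_2)a_2$ in common. It follows that $iA-jA$ is a union of
$i+j+1$ linked sets.

Fix a nonzero $d\in X-X$, and consider the sets $X-X+\{0,d,\dotsc,td\}$ for
$t=0,1,\dotsc$. The first has at most $Lk$ elements by~\eqref{e:XX}. Each step
at most doubles the size, and eventually we get all of $\F_p$. Hence one of
these sets, say $U$, has size $uk$ with $L/2\le u\le L$.

Let $U_s:=U+\lceil s/2\rceil A-\lfloor s/2\rfloor A$. Both $X$ and
$\{0,d,\dotsc,td\}$ are linked. So each of $U_s$ and $-U_s$ has the form $X+Z$,
where $Z$ is a union of $s+1$ linked sets. By~\eqref{e:growth},
  $$ |U_{s+1}|\le(K-1)|U_s|+(s+1)k. $$
Consequently $|U_n|\le v(u)k$, and
$R(|U|/p,|U_n|/p)\le R(\alpha u,\alpha v(u))$.

Let $r\ge1$ be the maximum in~\eqref{e:first}. The function
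$v(u)(1-\alpha u)-ru(1-\alpha v(u))$ is convex in $u$, and it is non-positive
at $L/2$ and at $L$. Therefore $R(\alpha u,\alpha v(u))\le r$ throughout the
interval, and Lemma~\ref{l:cheb} applies.
\end{proof}

We turn to the second lift. Say that $A'\seq\Z$ is \emph{normalized of length
$l\ge1$} if $\{0,l\}\seq A'\seq[0,l]$ and $\gcd(A')=1$. Let $\bar A$ be the
image of such a set in $\Z/l\Z$, so that $|\bar A|=|A'|-1$. The set
$A'\cup(A'\pm l)\seq A'\pm A'$ has $2|A'|-1$ elements and is mapped onto
$\bar A$. This yields the familiar inequality (cf.~\cite{lsm})
\begin{equation}\label{e:modl}
  |\bar A\pm\bar A|\le|A'\pm A'|-|A'|.
\end{equation}
We denote by $\bar\mu$ the image on $\bar A$ of the uniform probability measure
on $A'$.

\begin{lemma}\label{l:cover}
Let $G$ be $\Z$ or $\F_p$, and let $A\seq G$ be finite. Suppose that the
canonical homomorphism $\Z\to G$ restricts to a Freiman isomorphism from a
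normalized set $A'$ onto a subset of $A$. If $\bar\mu$ has bias at least
$\eta>0$ and
  $$ |A\pm A|\le2(1+\eta)|A'|-7, $$
then there are a convex lattice polygon $P$ with $0<\area(P)\le|A|$ and an
affine map $\pi\colon\Z^2\to G$ such that
  $$ A\seq\pi\big((2P-P)\cap\Z^2\big). $$
\end{lemma}

\begin{proof}
Let $l$ be the length of $A'$. Lemma~\ref{l:half} provides an integer $j$ not
divisible by $l$, a real number $\gamma$, and a subset $C\seq A'$ of size
$m\ge\frac12(1+\eta)|A'|$, such that for all $x\in C$,
  $$ jx/l=\varphi(x)+\omega(x),\qquad \varphi(x)\in\Z,\quad
                                  \gamma\le\omega(x)<\gamma+\tfrac12. $$
Note that $|A\pm A|\le4m-7$. For elements of $C$ we have
\begin{equation}\label{e:omega}
  x_1+x_2\equiv x_3+x_4\pmod l\quad\Longrightarrow\quad
                    \omega(x_1)+\omega(x_2)=\omega(x_3)+\omega(x_4),
\end{equation}
because the two sums on the right differ by an integer of absolute value less
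than $1$. Thus $\varphi$ is a Freiman homomorphism, and projection to the first
coordinate is a Freiman isomorphism from its graph $Y$ onto $C$. Below we
identify $C$ with its image in $G$.

Suppose first that $Y$ is not contained in a line. Translating $Y$ and passing
to the lattice generated by $Y-Y$, we may assume that this lattice is $\Z^2$,
and that $C=\pi(Y)$ for an affine map $\pi\colon\Z^2\to G$. Put $P:=\conv Y$.
Lemma~\ref{l:plane} gives $\area(P)<m$ and $|C\pm C|\ge3m-3$. Hence, for every
$a\in A$, the sets $a\pm C$ and $C\pm C$ intersect. This means that
$A\seq C+C-C$, as required.

Suppose now that $Y$ lies on a line, so that $\omega$ is an affine function on
$C$. We claim that $|C\pm C|\le|A'\pm A'|-m$. If $\omega$ is constant, then $C$
lies in one residue class modulo $l/\gcd(j,l)>1$. Some $y\in A'$ is outside
this class, and then $y\pm C$ is disjoint from $C\pm C$. If $\omega$ is not
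constant, then by~\eqref{e:omega} the integers in $C\pm C$ are pairwise
incongruent modulo $l$, and the claim follows from~\eqref{e:modl}.

We thus have $|C\pm C|\le3m-7$. By Theorem~\ref{t:3n-4},
$C\seq\{c+td\colon0\le t\le2m\}$ for some integers $c$ and $d$. There is an
element $b\in A$ with
  $$ A\seq(C\cup\{b\})+C-C. $$
Indeed, if $A\seq C+C-C$, then any $b$ will do. Otherwise, choose $b\in A$
outside $C+C-C$. Then $(C\pm C)\cup(b\pm C)$ has at least $3m-1$ elements, and
so it meets $a\pm C$ for every $a\in A$. It remains to take for $P$ the
triangle with vertices $(0,0)$, $(2m,0)$, $(0,1)$, and to set
$\pi(t,s):=c+td+s(b-c)$.
\end{proof}

Two elementary facts will be needed about a convex lattice polygon $P$ of
positive area. The area is at least half the product of the length of any chord
and the width of $P$ orthogonal to that chord. Hence
\begin{equation}\label{e:det}
  |\det(v,w)|\le2ij\area(P)\qquad\text{for }v\in i(P-P),\ w\in j(P-P).
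\end{equation}
Taking for $w$ a suitable difference of two vertices, we deduce that
\begin{equation}\label{e:chord}
  |t|\le2i\area(P)\qquad\text{if }tv_0\in i(P-P),\ v_0\in\Z^2\stm\{0\}.
\end{equation}

\begin{proof}[Proof of Theorems~\ref{t:diff} and~\ref{t:sum}]
We use the parameters $L,n_1,\eta_1,n_2,\eta_2$ listed below. Put
  $$ \theta_1:=\frac{1+\eta_1}2,\qquad \kappa:=\frac K{\theta_1}-1,\qquad
                                     \beta:=4\alpha\theta_1\kappa^\nu. $$
Let $R_1$ be the maximum in~\eqref{e:first} with $n=n_1$, let
$R_2:=R(\beta,\kappa^{n_2}\beta)$, and let $S_i:=T_{n_i}(1/\eta_i)^2$. The last
column is valid for both signs.
$$
\begin{array}{c|cc|cc|c}
  & \multicolumn{2}{c|}{A-A} & \multicolumn{2}{c|}{A+A} & A\pm A \\ \hline
  \alpha & 0.0045 & 1/3000 & 0.0045 & 1/6000 & 10^{-9} \\
  K      & 3.13   & 10/3   & 3.04   & 10/3   & 7/2 \\ \hline
  L      & 3.6    & 5      & 9.25   & 11.2   & 12.25 \\
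  n_1    & 4      & 6      & 3      & 6      & 18 \\
  \eta_1 & 0.81   & 0.845  & 0.804  & 0.85   & 0.88 \\
  R_1<   & 52.7   & 306    & 15.61  & 271    & 2\cdot10^7 \\
  S_1>   & 54.6   & 322    & 15.72  & 282    & 2.9\cdot10^7 \\ \hline
  n_2    & 3      & 4      & 2      & 4      & 16 \\
  \eta_2 & 0.73   & 0.807  & 0.686  & 0.802  & 0.862 \\
  R_2<   & 35.3   & 54.8   & 10.48  & 56.7   & 1.3\cdot10^7 \\
  S_2>   & 38     & 57.4   & 10.56  & 62.3   & 1.4\cdot10^7
\end{array}
$$
In every column we also have $L\ge K^\nu$, $\alpha v(L)<1$,
$\kappa^{n_2}\beta<1$, and
\begin{equation}\label{e:product}
  (1+\eta_1)(1+\eta_2)\ge K.
\end{equation}

Write $k:=|A|$ and $q:=(p-1)/2$. Let $A_0$ be a largest subset of $A$ lying in
an arithmetic progression of $q+1$ terms, and write $|A_0|=\theta k$. By
Lemmas~\ref{l:pr} and~\ref{l:half}, we have $\theta\ge\theta_1$. Invertible
affine maps of $\F_p$ preserve rectifiability. We may therefore assume that
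$A_0$ is the image of a normalized set $A'$ of length $l\le q$. Reduction
modulo $p$ is then a Freiman isomorphism from $A'$ onto $A_0$.

The following observation is taken from~\cite{lse}. By maximality, $A\stm A_0$
avoids both $[0,q]$ and $[l-q,l]$, and so lies in $[q+1,q+l]$. Hence the dilate
$\{2a\colon a\in A\}$ lies in $[0,2l]$. If $2l\le q$, then this dilate is
rectifiable, and so is $A$. We may thus assume that $l>p/4$.

Put $K_0:=|\bar A\pm\bar A|/|\bar A|$. By~\eqref{e:modl},
  $$ K_0\le\frac{(K-\theta)k-7}{\theta k-1}\le\frac K\theta-1\le\kappa, $$
and therefore
  $$ K_0^\nu\,|\bar A|/l\le4\alpha\theta K_0^\nu
                     \le4\alpha(K-\theta)\kappa^{\nu-1}\le\beta. $$
Corollary~\ref{c:bias}, applied in $\Z/l\Z$, shows that $\bar\mu$ has bias
greater than $\eta_2$. By~\eqref{e:product},
  $$ |A\pm A|\le Kk-7\le2(1+\eta_2)|A'|-7. $$
Let $P$ and $\pi$ be given by Lemma~\ref{l:cover}. The linear part $\pi_0$ of
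$\pi$ is nonzero, so its kernel has index $p$ in $\Z^2$.

For each $a\in A$ fix a lattice point $z(a)\in2P-P$ with $\pi(z(a))=a$, and
consider the set
\begin{equation}\label{e:rel}
  \mathcal R:=\{z(a_1)+z(a_2)-z(a_3)-z(a_4)\colon
                                   a_i\in A,\ a_1+a_2=a_3+a_4\}.
\end{equation}
It is contained in $6(P-P)$ and in $\ker\pi_0$. Suppose that we can lift $\pi$
to an affine map $\tilde\pi\colon\Z^2\to\Z$ whose linear part vanishes on
$\mathcal R$. Then $a\mapsto\tilde\pi(z(a))$ is a Freiman homomorphism inverse
to reduction modulo $p$, and $A$ is rectifiable.

If $\mathcal R=\{0\}$, then any lift will do. Otherwise, note that the
determinant of any two vectors of $\mathcal R$ is divisible by $p$.
By~\eqref{e:det}, its absolute value is at most $72k<p$. Hence
$\mathcal R\seq\Z v_0$ for a primitive vector $v_0\in\Z^2$. Choose a nonzero
$tv_0\in\mathcal R$. By~\eqref{e:chord} we have $|t|\le12k<p$, and so
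$\pi_0(v_0)=0$. Consequently, there is an integer $e$ such that $\pi_0(w)$ is
the residue of $e\det(v_0,w)$ for all $w\in\Z^2$. This gives the required lift.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:structure}]
Let $k:=|A|$. Since $A$ is rectifiable, some affine map $\Z\to\F_p$ restricts
to a Freiman isomorphism from a normalized set $A'$ onto $A$. Assertion~(i)
follows by applying Theorem~\ref{t:3n-4} to $A'$.

For~(ii), suppose first that some Freiman homomorphism $A'\to\Z$ is not affine.
Its graph is not contained in a line, and is Freiman isomorphic to $A$. Apply
Lemma~\ref{l:plane} to the graph, in the affine lattice that it generates. By
Pick's formula, a lattice polygon $P$ contains at most $2\area(P)+2$ lattice
points. This gives the second alternative in~(ii).

Suppose now that all Freiman homomorphisms $A'\to\Z$ are affine. We show that
the length $l$ of $A'$ is less than $50k$. Assume the contrary.
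By~\eqref{e:modl}, Corollary~\ref{c:bias} applies to $\bar A$ with
$\kappa=7/3$, $\beta=\kappa^2/50$, $n=2$, and $\eta=2/3$, since
  $$ R(\beta,\kappa^2\beta)<12<T_2(3/2)^2. $$
We can thus use Lemma~\ref{l:cover} with $G=\Z$ and with $A'$ in place of $A$.
Define $z$ and $\mathcal R$ as in~\eqref{e:rel}.

If $\mathcal R=\{0\}$, then $z$ is a Freiman homomorphism. As $\gcd(A')=1$, we
get $z(a)=z(0)+av_0$ with $v_0\in\Z^2\stm\{0\}$. Then $lv_0\in3(P-P)$, and
$l\le6k$ by~\eqref{e:chord}.

If $\mathcal R$ contains a vector $v\ne0$, then $\det(v,\cdot)$ is a nonzero
integer multiple of the linear part of $\pi$, because the latter vanishes on
$v$ and maps $\Z^2$ onto $\Z$. So $l\le|\det(v,z(l)-z(0))|\le36k$
by~\eqref{e:det}. In both cases we reach a contradiction.
\end{proof}

\appendix
\section{Arbitrary groups}

Let $A$ be a non-empty subset of density $\alpha$ in a finite abelian group,
and let $\eta$ be the bias of the uniform measure on $A$. For $|A-A|=K|A|$, the
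appendix of~\cite{ls} gives
  $$ \eta^2\ge\frac{1+\sqrt5}2\cdot\frac{1+O(K^3\alpha)}{K+1}. $$
We replace the constant $(1+\sqrt5)/2$ with $2$, and obtain stronger bounds for
sparser sets.

\begin{theorem}\label{t:general}
Suppose that $|A\pm A|=K|A|$, and that $n\ge1$ is an integer with
$K^{n+\nu}\alpha<1$. Then
  $$ \frac1\eta\le\cosh\bigg(\frac1n\arccosh
                       \sqrt{\frac{K^n}{1-K^{n+\nu}\alpha}}\,\bigg). $$
In particular, if $|A-A|=K|A|$ and $K^3\alpha<1$, then
  $$ \eta^2\ge\frac2{1+K(1-K^3\alpha)^{-1/2}}. $$
\end{theorem}

\begin{proof}
As $\alpha<1$, we have $0<\eta\le1$. Corollary~\ref{c:bias}, with $\kappa=K$
and $\beta=K^\nu\alpha$, gives
  $$ T_n(1/\eta)^2\le R(K^\nu\alpha,K^{n+\nu}\alpha)
                                   \le\frac{K^n}{1-K^{n+\nu}\alpha}. $$
This is the first assertion. For the second, take $n=2$ and use
$T_2(x)=2x^2-1$.
\end{proof}

Letting $n$ grow slowly as $\alpha\to0$ with $K$ fixed, we obtain
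  $$ \eta\ge\frac{2\sqrt K}{K+1}-o(1) $$
for sums and for differences alike.

\end{document}
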